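\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Int}{\operatorname{Int}}
\numberwithin{equation}{section}
\begin{document}

\title[Pr\'ekopa's Theorem for $F$-subharmonicity]{A Mean Value Proof of Pr\'ekopa's Theorem\\ for $F$-subharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ross and Witt Nystr\"om that the marginal of an $F\star\mathcal P$-subharmonic function is $F$-subharmonic, for any convex Dirichlet set $F$. The proof applies directly to upper-semicontinuous functions. It needs neither a formula for the Hessian of the marginal nor any smoothing of subsolutions.
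\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Marginals of Convex Functions}

Let $V\subset\R^m$ be non-empty, open and convex. For a Borel function $u:V\to\R\cup\{-\infty\}$ put
$$M_V(u):=-\log\int_V e^{-u(y)}\,dy\ \in\ \R\cup\{-\infty\}.$$
For a function $\psi(x,y)$ we write $M_V(\psi)(x):=M_V(\psi(x,\cdot))$ and call this the \emph{marginal} of $\psi$. Pr\'ekopa \cite{Prekopa} proved that a convex function has a convex marginal. One familiar proof starts from the midpoint inequality
\begin{equation}\label{eq:midpoint}
\psi\Big(0,\frac{y_-+y_+}{2}\Big)\le\frac{\psi(-x,y_-)+\psi(x,y_+)}{2}\quad\text{for all }y_\pm\in V,
\end{equation}
which the Pr\'ekopa--Leindler inequality converts into the midpoint inequality for $M_V(\psi)$. Nothing here requires $\psi$ to be differentiable. Our aim is to show that the same pattern of proof reaches well beyond convexity.

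\subsection{Marginals and $F$-subharmonicity}

In the theory of Harvey--Lawson \cite{HLduality} one replaces the cone $\mathcal P$ of positive semidefinite matrices by a \emph{Dirichlet set} $F$, and calls a function \emph{$F$-subharmonic} when its Hessian belongs to $F$ in the viscosity sense. The counterpart of joint convexity in $(x,y)$ is given by a product Dirichlet set $F\star\mathcal P$ (see \S\ref{sec:background} for the definitions). We will reprove the main result of Ross and Witt Nystr\"om \cite[Theorems 1.6 and 5.1]{RWN}, from which they derive their Brunn--Minkowski Theorem and minimum principle.

\begin{theorem}[Pr\'ekopa's Theorem for $F$-subharmonicity]\label{thm:main}
Let $F\subset\Sym^2(\R^n)$ be a convex Dirichlet set, $X\subset\R^n$ an open set, and $V\subset\R^m$ a non-empty open convex set. If $\psi:X\times V\to\R\cup\{-\infty\}$ is $F\star\mathcal P$-subharmonic, then $M_V(\psi)$ is $F$-subharmonic on $X$.
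\end{theorem}

The set $F$ need not be a cone, and no continuity, growth or integrability is asked of $\psi$.

The idea is to replace the two points $\pm x$ in \eqref{eq:midpoint} by a sphere. Suppose that a smooth $g$ touches $M_V(\psi)$ strictly from above at $0$, and that its Hessian there is not in $F$. A hyperplane separating this Hessian from $F$ determines a Laplacian on a subspace of $\R^n$. On a small sphere $S$ in this subspace, the function $\Psi=\psi-g$ satisfies
\begin{equation}\label{eq:intro}
\Psi\Big(0,\int_S\eta\,d\sigma\Big)\le\int_S\Psi(\tau,\eta(\tau))\,d\sigma(\tau)\quad\text{for all continuous }\eta:S\to V,
\end{equation}
where $\sigma$ is normalized surface measure. This is the maximum principle along the graph of the harmonic extension of $\eta$. The usual proof of the Pr\'ekopa--Leindler inequality then shows that $M_V(\Psi)(0)$ is at most the mean of $M_V(\Psi)$ over $S$, which is impossible at a strict maximum.

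Inequality \eqref{eq:intro} survives when $\Psi$ is replaced on the right by \emph{any} larger function. So an arbitrary continuous majorant supplies all the regularity we need, and we never have to approximate within the class of subsolutions.

\subsection{Comparison with other work}

The proof in \cite{RWN} first treats smooth $\psi$ with controlled growth. It uses a Hessian formula based on Ball--Barthe--Naor \cite{BBN}, which calls for estimates on second derivatives of a transport map, and then the associativity of products of Dirichlet sets. The general case is reached through five approximations, among them sup-convolution and mollification. The latter depends on the non-trivial fact that averages of viscosity subsolutions of a convex subequation are subsolutions. In the smooth case one could instead use the Brascamp--Lieb lower bound for the Hessian of a marginal \cite{BL}; this connection is noted in \cite{RWN}, and a complex analogue appears in \cite[\S 3]{Inayama}. That route still needs the approximations. None of these ingredients is used below, and neither is the classical theorem of Pr\'ekopa.

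The closest precedent for our argument is due to Cordero-Erausquin and Maurey \cite[\S 4]{CEM}. They give a Pr\'ekopa--Leindler inequality for families indexed by a probability space (see also Barthe \cite{Barthe}), and deduce from it the tube case of Berndtsson's plurisubharmonic Pr\'ekopa Theorem \cite{Berndtsson}. The plan of obtaining subharmonicity of a marginal from such an inequality should be credited to them. In a similar spirit, \cite{RWN} announces a proof for the Laplacian that relies on the classical Pr\'ekopa Theorem, and \cite{RWN2} treats the harmonic interpolation of convex bodies by applying the Brunn--Minkowski inequality to averages over spheres.

Our Proposition \ref{prop:PL} is a variant of \cite[Corollary 4.1]{CEM}, and we claim no novelty for it. We prove it by the standard transport argument, which goes back to Henstock--Macbeath \cite{HM} and Knothe \cite{Knothe} (see the survey \cite{Gardner}). The passage from a convex subequation to linear ones is also standard \cite{HLBellman}, \cite[\S 3]{RWN}, as is the use of a penalty term to restrict a subsolution to a submanifold \cite{CIL,HLrestriction}. What we add is that a single penalization yields \eqref{eq:intro} straight from the viscosity definition, however degenerate $F$ may be, and that this is enough for the whole of Theorem \ref{thm:main}.

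\subsection{Organization}

Definitions are collected in \S\ref{sec:background}. The mean value inequality is proved in \S\ref{sec:meanvalue} and the Pr\'ekopa--Leindler inequality in \S\ref{sec:PL}. These two sections are independent, and are combined in \S\ref{sec:proof}.

\section{Background on $F$-subharmonicity}\label{sec:background}

We write $\Sym^2(\R^n)$ for the real symmetric $n\times n$ matrices.

\begin{definition}[Dirichlet sets and $F$-subharmonicity]
A \emph{Dirichlet set} is a closed set $F\subset\Sym^2(\R^n)$, neither empty nor the whole space, with $F+\mathcal P\subset F$. Let $u$ be an upper-semicontinuous function on an open subset of $\R^n$, with values in $\R\cup\{-\infty\}$. A \emph{test function} for $u$ at $x_0$ is a smooth function $g$ near $x_0$ with $g\ge u$ and $g(x_0)=u(x_0)$. The function $u$ is \emph{$F$-subharmonic} if $\Hess_{x_0}(g)\in F$ for every such $x_0$ and $g$.
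\end{definition}

\begin{definition}[The product $F\star\mathcal P$]
A matrix $A\in\Sym^2(\R^{n+m})$ belongs to $F\star\mathcal P$ if its lower right $m\times m$ block is positive semidefinite and
$$\begin{pmatrix}I\\ \Gamma\end{pmatrix}^{T}A\begin{pmatrix}I\\ \Gamma\end{pmatrix}\in F\quad\text{for every $m\times n$ matrix }\Gamma.$$
\end{definition}

Suppose $\psi$ is $F\star\mathcal P$-subharmonic. If $G$ is a test function for $\psi$ at $(x_0,y_0)$, and $\ell:\R^n\to\R^m$ is affine with $\ell(x_0)=y_0$, then the chain rule gives
\begin{equation}\label{eq:hypothesis}
\Hess_{x_0}\big(x\mapsto G(x,\ell(x))\big)\in F.
\end{equation}

\begin{remark}
Apart from upper-semicontinuity, \eqref{eq:hypothesis} is the only property of $\psi$ that we use. It also holds if we assume instead that $\psi(x,\ell(x))$ is $F$-subharmonic for each affine $\ell$, since $G(x,\ell(x))$ is a test function for this restriction. So the proof covers the formulation by slices in the introduction of \cite{RWN} as well.
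\end{remark}

\section{A Mean Value Inequality}\label{sec:meanvalue}

Fix $1\le k\le n$ and $r>0$. Write $x=(t,z)\in\R^k\times\R^{n-k}$, let $\Delta_t$ be the Laplacian in $t$, and set
\begin{equation}\label{eq:NS}
N:=\{|t|\le r,\ |z|\le r\},\qquad S:=\{|t|=r,\ z=0\}.
\end{equation}
Let $\sigma$ be the uniform probability measure on the sphere $S$ (which consists of two points when $k=1$).

\begin{proposition}[Mean value inequality]\label{prop:meanvalue}
Let $V\subset\R^m$ be open and convex, and let $\Psi:N\times V\to\R\cup\{-\infty\}$ be upper-semicontinuous. Assume that for every test function $G$ for $\Psi$ at a point $(x_0,y_0)\in\Int(N)\times V$, and every affine $\ell$ with $\ell(x_0)=y_0$,
\begin{equation}\label{eq:strict}
\Delta_t\big[G(x,\ell(x))\big]>0\quad\text{at }x=x_0.
\end{equation}
If $\eta:S\to V$ and $b:S\to\R$ are continuous and $\Psi(\tau,\eta(\tau))\le b(\tau)$ for all $\tau\in S$, then
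$$\Psi\Big(0,\int_S\eta\,d\sigma\Big)\le\int_S b\,d\sigma.$$
\end{proposition}

\begin{proof}
Let $h(t)$ and $H(t)$ be the harmonic extensions of $\eta$ and $b$ to the ball $\{|t|\le r\}$. By the Poisson formula $h$ takes values in the convex hull of $\eta(S)$, and we fix a compact neighbourhood $C\subset V$ of this hull. Since $h(0)=\int\eta\,d\sigma$ and $H(0)=\int b\,d\sigma$, we suppose for contradiction that
$$\delta:=\Psi(0,h(0))-H(0)>0.$$

Put $\rho(t,z,y):=|z|^2+|y-h(t)|^2$. For $j\in\mathbb N$ let $p_j=(t_j,z_j,y_j)$ maximize the upper-semicontinuous function $\Psi-H-j\rho$ over $N\times C$. Comparing with the point $(0,0,h(0))$ gives
$$(\Psi-H)(p_j)\ge\delta+j\rho(p_j).$$
Pass to a subsequence along which $p_j$ converges, say to $p$. As $\Psi-H$ is bounded above and upper-semicontinuous on $N\times C$, we get $\rho(p)=0$ and $(\Psi-H)(p)\ge\delta$. The first of these says that $p=(t_*,0,h(t_*))$ for some $t_*$, and then the second, with the assumption on $b$, forces $|t_*|<r$. Thus $p$ lies in the interior of $N\times C$, and we may fix $j$ so that $p_j$ does too.

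For a suitable constant $a$, the function $G:=H+j\rho+a$ is now a test function for $\Psi$ at $p_j$. Take $\ell(x):=y_j+Dh(t_j)(t-t_j)$. The map $w:=\ell-h$ depends only on $t$, is harmonic, and has $Dw(t_j)=0$. Hence at $x=(t_j,z_j)$
$$\Delta_t\big[G(x,\ell(x))\big]=\Delta_tH+2j|Dw|^2+2j\,w\cdot\Delta_tw=0,$$
which contradicts \eqref{eq:strict}.
\end{proof}

\section{The Pr\'ekopa--Leindler Inequality for Averages}\label{sec:PL}

In this section $S$ can be any compact metric space with a Borel probability measure $\sigma$. The $\sigma$-average of a continuous map from $S$ to a convex subset of $\R^m$ belongs to that subset.

\begin{proposition}[Pr\'ekopa--Leindler inequality]\label{prop:PL}
Let $W\subset\R^m$ be non-empty, bounded, open and convex. Let $u:W\to\R\cup\{-\infty\}$ be Borel, and let $f:S\times W\to\R$ be continuous and bounded below. If
\begin{equation}\label{eq:PL}
u\Big(\int_S\eta\,d\sigma\Big)\le\int_Sf(\tau,\eta(\tau))\,d\sigma(\tau)\quad\text{for all continuous }\eta:S\to W,
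\end{equation}
then $M_W(u)\le\int_SM_W(f)\,d\sigma$.
\end{proposition}

\begin{proof}
We use induction on $m$. When $m=0$ the set $W$ is a point of mass one, and the conclusion is the hypothesis. For $m\ge1$ write $y=(p,s)\in\R^{m-1}\times\R$, let $\tilde W$ be the projection of $W$ to $\R^{m-1}$, and let $W_p$ be the open interval lying over $p\in\tilde W$. Set
$$\tilde u(p):=-\log\int_{W_p}e^{-u(p,s)}ds,\qquad\tilde f(\tau,p):=-\log\int_{W_p}e^{-f(\tau,p,s)}ds.$$
The two endpoints of $W_p$ are respectively convex and concave in $p$, and so are continuous on $\tilde W$. Since $e^{-f}$ and $W$ are bounded, $\tilde f$ is bounded below and, by dominated convergence, continuous. By Tonelli's Theorem $\tilde u$ is Borel, $M_{\tilde W}(\tilde u)=M_W(u)$ and $M_{\tilde W}(\tilde f)=M_W(f)$. It therefore suffices to prove \eqref{eq:PL} for $\tilde u$ and $\tilde f$.

So fix a continuous $\eta:S\to\tilde W$, and put
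$$\bar\eta:=\int_S\eta\,d\sigma,\qquad\mu:=\int_S\tilde f(\tau,\eta(\tau))\,d\sigma(\tau).$$
We must show $\tilde u(\bar\eta)\le\mu$. Let $D_\tau:\R\to[0,1]$ be the distribution function of the probability density $e^{\tilde f(\tau,\eta(\tau))-f(\tau,\eta(\tau),\cdot)}$ on $W_{\eta(\tau)}$. This density is positive and continuous, so $D_\tau$ maps $W_{\eta(\tau)}$ onto $(0,1)$ with a $C^1$ inverse $\lambda\mapsto q(\tau,\lambda)$, and
\begin{equation}\label{eq:quantile}
\log\partial_\lambda q(\tau,\lambda)=f\big(\tau,\eta(\tau),q(\tau,\lambda)\big)-\tilde f(\tau,\eta(\tau)).
\end{equation}
For each $s\in\R$, dominated convergence shows that $D_\tau(s)$ is continuous in $\tau$. Thus the sets $\{q<s\}=\{\lambda<D_\tau(s)\}$ and $\{q>s\}=\{\lambda>D_\tau(s)\}$ are open in $S\times(0,1)$. So $q$ is continuous, and by \eqref{eq:quantile} so is $\partial_\lambda q$.

It follows that $Q(\lambda):=\int_Sq(\tau,\lambda)\,d\sigma(\tau)$ is a $C^1$ map from $(0,1)$ into $W_{\bar\eta}$ with $Q'>0$. Using Jensen's inequality, then \eqref{eq:quantile} together with \eqref{eq:PL} for the map $\tau\mapsto(\eta(\tau),q(\tau,\lambda))$, we find
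$$\log Q'(\lambda)\ge\int_S\log\partial_\lambda q(\tau,\lambda)\,d\sigma(\tau)\ge u(\bar\eta,Q(\lambda))-\mu.$$
The substitution $s=Q(\lambda)$ now gives
$$e^{-\tilde u(\bar\eta)}\ge\int_0^1e^{-u(\bar\eta,Q(\lambda))}Q'(\lambda)\,d\lambda\ge e^{-\mu},$$
as required.
\end{proof}

\section{Pr\'ekopa's Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The marginal $\phi:=M_V(\psi)$ is upper-semicontinuous, by Fatou's Lemma applied to the lower-semicontinuous function $e^{-\psi}$. Suppose it is not $F$-subharmonic. After a translation, it has a test function $g$ at $0$ with $\Hess_0(g)\notin F$. As $F$ is closed, we can add a small multiple of $|x|^2$ to $g$ and assume that $\phi<g$ on a punctured neighbourhood of $0$.

\medskip
\noindent{\bf Step 1: Choosing the sphere.}
Since $F$ is closed and convex, there are $U\in\Sym^2(\R^n)$ and $c\in\R$ with
\begin{equation}\label{eq:separation}
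\tr(U\Hess_0(g))<c\le\tr(UA)\quad\text{for all }A\in F.
\end{equation}
As $F$ is non-empty, $U\ne0$. Replacing $A$ by $A+svv^T$ and letting $s\to\infty$ shows that $v^TUv\ge0$ for every $v\in\R^n$. Hence $U=\sum_{i=1}^ke_ie_i^T$ for some basis $e_1,\dots,e_n$ of $\R^n$ and some $k\ge1$. In the coordinates $x=(t,z)$ given by this basis, the operator $\tr(U\Hess(\cdot))$ is $\Delta_t$. Define $N$ and $S$ by \eqref{eq:NS}, with $r$ so small that $N\subset X$, that $g$ is smooth with $\Delta_tg<c$ on $N$, and that $\phi<g$ on $S$.

Set $\Psi(x,y):=\psi(x,y)-g(x)$ on $N\times V$, so that $M_V(\Psi)=\phi-g$. If $G$ is a test function for $\Psi$ at $(x_0,y_0)\in\Int(N)\times V$, then $G+g$ is one for $\psi$. For affine $\ell$ with $\ell(x_0)=y_0$ we therefore get from \eqref{eq:hypothesis} and \eqref{eq:separation} that
$$\Delta_t\big[G(x,\ell(x))\big]\ge c-\Delta_tg>0\quad\text{at }x=x_0.$$
Thus Proposition \ref{prop:meanvalue} applies to $\Psi$.

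\medskip
\noindent{\bf Step 2: Averaging over the sphere.}
Let $W$ be a non-empty bounded open convex set with $\overline W\subset V$, and let $f:S\times\overline W\to\R$ be any continuous function with $f\ge\Psi$. Proposition \ref{prop:meanvalue}, with $b(\tau)=f(\tau,\eta(\tau))$, says that \eqref{eq:PL} holds for $u=\Psi(0,\cdot)$. So by Proposition \ref{prop:PL},
$$0=M_V(\Psi)(0)\le M_W(\Psi)(0)\le\int_SM_W(f)\,d\sigma.$$
Being upper-semicontinuous on the compact set $S\times\overline W$, the function $\Psi$ is the limit of a decreasing sequence of such $f$. We first pass to this limit, and then let $W$ increase to $V$ along a sequence. Both times the integrands on $S$ decrease, and the first of them is bounded above, because $M_W(\Psi)\le M_W(f)\le\max f-\log\vol(W)$. Monotone convergence gives
$$0\le\int_SM_V(\Psi)\,d\sigma=\int_S(\phi-g)\,d\sigma.$$
But $\phi<g$ everywhere on $S$, and this contradiction proves the theorem.
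\end{proof}

\end{document}
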